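\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\setlist[enumerate]{label=\rm{(\arabic*)}}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Theorem}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\def\Diff{\mathrm{Diff}}
\def\Homeo{\mathrm{Homeo}}
\def\Out{\mathrm{Out}}
\def\Top{\mathrm{Top}}
\def\PL{\mathrm{PL}}
\def\OO{\mathrm{O}}
\def\ZZ{\mathbb{Z}}
\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\FF{\mathbb{F}}

\begin{document}

\title[Compact groups of diffeomorphisms in no maximal one]{Compact groups of diffeomorphisms lying in no maximal compact group}
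\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the diffeomorphism group of the standard sphere $S^{8k+5}$, $k\geq 1$, has a compact subgroup lying in no maximal compact subgroup, and that in every dimension $n\geq 5$ there is a closed manifold whose diffeomorphism group has no maximal compact subgroup at all.
\end{abstract}

\maketitle

\section{Introduction}

By the theorem of Cartan, Malcev and Iwasawa \cite{Iwasawa}, every compact subgroup of a connected Lie group lies in a maximal compact subgroup, and any two maximal ones are conjugate. Let $M$ be a closed connected smooth manifold, and let $\Diff(M)$ be its group of diffeomorphisms with the $C^\infty$ topology. We ask whether the first half of this theorem holds for $\Diff(M)$, or for its identity component $\Diff_0(M)$. For $\Diff(M)$, this amounts to asking whether the isometries of any Riemannian metric on $M$ preserve a metric whose isometry group cannot be enlarged.

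For surfaces the answer is positive. Indeed, a compact group preserves a metric of constant curvature, and the isometry groups of such metrics on a given surface have the same dimension and a bounded number of components. In general the dimension of a compact subgroup of $\Diff(M)$ is bounded, so the difficulty comes from the group of components. Some manifolds have arbitrarily large finite groups of symmetries but no circle action. This happens smoothly for exotic tori \cite{AB,Mundet}, and topologically for the manifolds of Cappell, Weinberger and Yan \cite{CWY}; see the survey \cite[Sections 3--5]{Survey}. These results do not decide the question, since each of the finite groups might still lie in a maximal one, and we know of no earlier answer. We show that the answer is negative, even for standard spheres. Denote by $\Theta_n$ the group of oriented homotopy $n$-spheres.

\begin{theoremA}\label{thmA}
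Let $n\geq 7$ and assume that $\Theta_n$ has an element of order $m\geq 3$. Then $\Diff(S^{2n-1})$ has a compact subgroup isomorphic to $(S^1)^{n-1}\times\ZZ/m$ which lies in no maximal compact subgroup. This applies to $S^{8k+5}$ for every $k\geq 1$.
\end{theoremA}

For instance, one gets such a subgroup $(S^1)^6\times \ZZ/7$ in $\Diff(S^{13})$. On other manifolds the failure is complete.

\begin{theoremA}\label{thmB}
For every $n\geq 5$ there is a closed aspherical smooth $n$-manifold $M$ such that neither $\Diff(M)$ nor $\Diff_0(M)$ has a maximal compact subgroup. In particular, the isometry group of any Riemannian metric on $M$ is strictly contained in the isometry group of another one.
\end{theoremA}

In both proofs we describe all the compact groups containing a given one, and then enlarge each of them. The same scheme is used for connected algebraic groups of birational maps in \cite{FZ}. Here the description comes from an invariant of the smooth structure of the orbit space, with values in a finite abelian group. Extending the action with index $k$ requires dividing this invariant by $k$. This can be done when $k$ is a large prime, but not for every $k$. So the action can always be enlarged, but never by a circle. This use of divisibility appears for exotic tori in \cite{Mundet}. The main work is to exclude all other symmetries.

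Section \ref{spheres} deals with spheres. We twist a linear action of a codimension one subgroup of the diagonal torus by a homotopy sphere, recover the homotopy sphere from the action (Lemma \ref{invariance}), and determine all compact groups containing the twisted one (Proposition \ref{overgroups}). Section \ref{aspherical} deals with exotic circle bundles. There we use smoothing theory and topological rigidity to show that every compact group of diffeomorphisms is cyclic of odd order and acts freely (Proposition \ref{odd}).

Our arguments leave open the remaining spheres and the manifolds of dimension $3$ and $4$. They also say nothing about groups of homeomorphisms, as the obstructions are invariants of smooth structures.

\section{Some preliminaries and the case of spheres}\label{spheres}

A compact subgroup of $\Diff(M)$ preserves a Riemannian metric. By the Myers--Steenrod theorem, it is a Lie group acting smoothly. We often use that an isometry of a connected manifold is determined by its $1$-jet at one point. Our first lemma is a local form of the centre of mass argument of Grove and Karcher \cite{GK}.

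\begin{lemma}\label{conjugation}
Let $X$ be a closed manifold, $D\subset X$ a closed subset and $L$ a compact Lie group. Let $a,a'$ be smooth actions of $L$ on neighbourhoods of $D$, preserving $D$, such that $a(l)$ and $a'(l)$ have the same $1$-jet at every point of $D$ for all $l\in L$. Assume that on a closed subgroup $G\subset L$ both are restrictions of one smooth action of $G$ on $X$. Then there is a $G$-equivariant diffeomorphism $\psi$ of $X$, fixing $D$ pointwise, such that $\psi\, a(l)=a'(l)\,\psi$ near $D$ for all $l\in L$.
\end{lemma}

\begin{proof}
Choose an $a'$-invariant metric near $D$. For $x$ close to $D$, the points $a'(l)^{-1}a(l)x$ are all close to $x$. Let $\psi_0(x)$ be their centre of mass for the Haar measure of $L$. Then $\psi_0$ is smooth, satisfies $\psi_0\,a(l)=a'(l)\,\psi_0$, and has the $1$-jet of the identity at each point of $D$.

Using a $G$-invariant metric on $X$, write $\psi_0(x)=\exp_x\xi(x)$. The vector field $\xi$ is $G$-invariant, and $|\xi|=O(\delta^2)$, $|\nabla\xi|=O(\delta)$ on the $\delta$-neighbourhood of $D$. Take a $G$-invariant smooth function $\beta\colon X\to[0,1]$ supported in this neighbourhood, equal to $1$ near $D$, with $|d\beta|=O(1/\delta)$. For small $\delta$, the map $\psi=\exp(\beta\xi)$ is $C^1$-close to the identity, hence a diffeomorphism.
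\end{proof}

For the rest of this section, $n\geq 7$ and $\Delta=\{x\in\RR_{>0}^n:\sum x_i=1\}$ is the open simplex of dimension $n-1$. We fix an orientation of $\Delta\times S^1$.

\begin{definition}
A \emph{cylinder} is a smooth $n$-manifold
\[
Y=Y_B\cup\big((\Delta\setminus \operatorname{int}B)\times S^1\big),
\]
where $B\subset \Delta$ is a smoothly embedded closed $(n-1)$-disc and $Y_B$ is a compact manifold with boundary $\partial B\times S^1$, such that the inclusion $\{x\}\times S^1\to Y$ is a homotopy equivalence for $x\notin B$. An \emph{isomorphism} of cylinders is a diffeomorphism which is the identity near infinity. We set
\[
\sigma(Y)=Y_B\cup(\partial B\times D^2)\in\Theta_n .
\]
\end{definition}

\begin{remark}\label{remcyl}
Let $Y$ be a cylinder. It inherits an orientation from $\Delta\times S^1$.
\begin{enumerate}
\item The manifold $\sigma(Y)$ is a homotopy sphere by van Kampen and Mayer--Vietoris. It does not change when $B$ is enlarged, since the region between two nested smooth discs is a product.
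\item By Poincar\'e duality, $H^1_c(Y;\ZZ)=H^2_c(Y;\ZZ)=0$. So the projection to $S^1$, defined near infinity, extends to a smooth map $f\colon Y\to S^1$. This map is a homotopy equivalence, unique up to compactly supported homotopy.
\item For $k\geq 1$, the cyclic cover $Y^{(k)}=\{(y,u)\in Y\times S^1: f(y)=u^k\}$ is a cylinder, with $u$ as the circle coordinate near infinity.
\end{enumerate}
\end{remark}

We need three classical results. The group $\Theta_n$ is finite, and for $n\equiv 3\pmod 4$ it contains a cyclic subgroup of order at least $28$ \cite{KM}. The twisted sphere construction is an isomorphism $\pi_0\Diff_c(\RR^{n-1})\simeq\Theta_n$, where $\Diff_c$ denotes compactly supported diffeomorphisms \cite{Smale,Cerf}. Finally, a homotopy equivalence from a compact smooth manifold of dimension at least $6$ to $S^1$, which is a smooth fibration on the boundary, is homotopic relative to the boundary to a smooth fibration \cite{BL,Farrell}.

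\begin{lemma}\label{cylinders}
The following hold.
\begin{enumerate}
\item\label{cyl1} For every cylinder $Y$ and every $k\geq1$, we have $\sigma(Y^{(k)})=k\,\sigma(Y)$.
\item\label{cyl2} If $q$ is prime to $|\Theta_n|$, every cylinder is isomorphic to $Y'^{(q)}$ for some cylinder $Y'$.
\item\label{cyl3} If $\Sigma\in\Theta_n$ has order $m$, there is a cylinder $Y$ with $\sigma(Y)=\Sigma$ and $Y^{(m)}\simeq\Delta\times S^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By the fibration theorem we may assume that $f\colon Y_B\to S^1$ is a fibration. Its fibre is a compact contractible manifold of dimension $n-1\geq 6$ bounded by a sphere, hence a disc. So $Y$ is the mapping torus of some $h\in\Diff_c(F)$, where $F$ is diffeomorphic to $\RR^{n-1}$ and is identified with $\Delta$ near infinity. Up to isomorphism, $Y$ depends only on $F$ and on $[h]\in\pi_0\Diff_c(F)\simeq\Theta_n$.

This mapping torus is obtained from $F\times S^1$ by cutting along a disc in one fibre and regluing by $h$. In other words, it is the connected sum of $F\times S^1$ with the twisted sphere $[h]$, for a suitable sign convention. Moreover $\sigma(F\times S^1)=0$, since it bounds a product of two discs. Thus $\sigma(Y)=[h]$.

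As $Y^{(k)}$ is the mapping torus of $h^k$, we get \ref{cyl1}. For \ref{cyl2}, take the mapping torus of $h'\in\Diff_c(F)$ with $q[h']=[h]$. For \ref{cyl3}, take $F=\Delta$ and $[h]=\Sigma$.
\end{proof}

Let $S=S^{2n-1}\subset\CC^n$, with the linear action of $T=(S^1)^n$. We denote by $T_i\subset T$ the $i$-th factor, and we put
\[
S_i=S\cap\{z_i=0\},\qquad D=\bigcup_i S_i,\qquad C_j=\bigcap_{i\neq j}S_i .
\]
The coordinates $(|z_i|^2)_i$ and $(z_i/|z_i|)_i$ identify $S\setminus D$ with $\Delta\times T$. Fix pairwise distinct integers $b_1,\dots,b_n\geq 3$ with greatest common divisor $1$, and set
\[
\chi(t)=t_1^{b_1}\cdots t_n^{b_n},\qquad G_m=\ker\chi^m,\qquad H=G_1 .
\]
Then $H$ is a torus of dimension $n-1$ and $G_m\simeq H\times\ZZ/m$. The closed subgroups of $T$ containing $G_m$ are $T$ and the $G_{mk}$, $k\geq 1$. For every $i$ we have $T=HT_i$, and $H\cap T_i$ is cyclic of order $b_i$. In particular, $H$ acts transitively on each circle $C_j$.

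\begin{definition}
For a cylinder $Y$ and $m\geq 1$, let
\[
X_m(Y)=\{(y,t)\in Y\times T: f(y)=\chi(t)^m\}\ \cup\ D .
\]
Near infinity, the first set is identified with $\Delta\times T$, so we can glue to it a neighbourhood of $D$ in $S$. This makes $X_m(Y)$ a closed connected smooth manifold. The group $G_m$ acts on it, by translation of $t$ on the first set and linearly near $D$.
\end{definition}

\begin{remark}\label{remX}
\leavevmode
\begin{enumerate}
\item\label{remX1} The projection $X_m(Y)\setminus D\to Y$ is the pull-back by $f$ of the principal $G_m$-bundle $\chi^m\colon T\to S^1$. Hence the $G_m$-manifold $X_m(Y)$ depends only on the isomorphism class of $Y$, and any $T$-orbit near $D$ in $X_m(Y)\setminus D$ is included in it by a homotopy equivalence.
\item\label{remX2} We have $X_m(\Delta\times S^1)=S$. As a $G_m$-manifold, $X_{mk}(Y)$ is $X_m(Y^{(k)})$, via $(y,t)\mapsto((y,\chi(t)^m),t)$.
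\item\label{remX3} The set $D$ is the locus where $H$ does not act freely. The points at which $D$ is a smooth submanifold form $n$ connected components, with closures $S_1,\dots,S_n$, and the stabilizers in $H$ on the $i$-th one have order $b_i$. So a diffeomorphism $X_m(Y)\to X_m(Y')$ which conjugates $H$ onto $H$ preserves each $S_i$.
\end{enumerate}
\end{remark}

The next lemma says that, to first order along $D$, the only compact symmetries commuting with $H$ are the diagonal ones.

\begin{lemma}\label{jets}
Let $L$ be a compact Lie group containing $H$ as a central subgroup. Assume that $L$ acts smoothly on a neighbourhood of $D$ in $X_m(Y)$, extending the action of $H$ and preserving each $S_i$. Then there is a continuous homomorphism $\rho\colon L\to T$ such that $u$ and $\rho(u)$ have the same $1$-jet at every point of $D$, for all $u\in L$.
\end{lemma}

\begin{proof}
Let $u\in L$ and $x\in C_1$. Choose $h_0\in H$ such that $h_0^{-1}u$ fixes $x$. As it commutes with $H$, it fixes $C_1$ pointwise. For $j\neq 1$, its derivative at $x$ commutes with $H\cap T_j$, which rotates the $j$-th coordinate line through the $b_j$-th roots of unity and fixes a complement. Since $b_j\geq 3$, the derivative preserves this line and is complex linear on it. By compactness it is a rotation there. So $u$ has at $x$ the $1$-jet of some $t\in T$.

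Let $i\neq1$, and write $t=ht'$ with $h\in H$, $t'\in T_i$. The element $v=h^{-1}u$ of $L$ preserves $S_i$ and acts trivially on $T_xS_i$, so it fixes $S_i$ pointwise. At any point of $S_i$, its derivative commutes with $H\cap T_i$, so it acts by a rotation on the $i$-th coordinate line. The angle is constant along $S_i$, because the characters of the compact group $\overline{\langle v\rangle}$ form a discrete set. Hence $v$ has the $1$-jet of $t'$ along $S_i$, and $u$ has the $1$-jet of $t$ along $S_i$.

Starting from $C_2$, we find in the same way an element of $T$ which works for all $i\neq 2$. Comparing the $1$-jets along $S_3$ shows that it equals $t$. Put $\rho(u)=t$. Its coordinates are the rotations by which $u$ acts on the circles $C_j$, so $\rho$ is a continuous homomorphism.
\end{proof}

\begin{lemma}\label{invariance}
Let $\varepsilon=\pm1$, and let $\phi\colon X_m(Y)\to X_m(Y')$ be a diffeomorphism such that $\phi(gx)=g^\varepsilon\phi(x)$ for all $g\in G_m$. Then $\sigma(Y)=\varepsilon\,\sigma(Y')$.
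\end{lemma}

\begin{proof}
By Remark \ref{remX} \ref{remX3}, $\phi$ preserves each $S_i$. The formula $a(t)=\phi\, t^\varepsilon\phi^{-1}$ defines an action of $T$ near $D$ in $X_m(Y')$, which agrees with the linear action on $G_m$. Let $\rho\colon T\to T$ be given by Lemma \ref{jets}. It is the identity on $G_m$, so $\rho(t)=t\,\nu(\chi(t)^m)$ for a homomorphism $\nu\colon S^1\to T$. As $a(T_i)$ fixes $S_i$ pointwise, $\rho(T_i)\subset T_i$. Thus $\nu(S^1)\subset T_i$ for every $i$, and $\rho$ is the identity. By Lemma \ref{conjugation}, after composing $\phi$ with a $G_m$-equivariant diffeomorphism, we may assume that $\phi(tx)=t^\varepsilon\phi(x)$ for all $t\in T$ and all $x$ near $D$.

Dividing by $G_m$, we get a diffeomorphism $\bar\phi\colon Y\to Y'$ which near infinity has the form
\[
(x,u)\mapsto(\eta(x),\gamma(x)u^\varepsilon).
\]
Here $\eta$ extends to a homeomorphism between neighbourhoods of the boundary $D/T$ of the closed simplex $S/T$, and it preserves every face. Its restriction to the boundary is therefore homotopic to the identity. So $\eta$ preserves the orientation and $\bar\phi$ has degree $\varepsilon$.

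Take $B$ large. By the smooth Schoenflies theorem in dimension $n-1\geq 6$, the sphere $\eta(\partial B)$ bounds a smooth disc $B'\subset\Delta$, and $\bar\phi(Y_B)=Y'_{B'}$. We extend $\bar\phi$ over $\partial B\times D^2$ by $(x,w)\mapsto(\eta(x),\gamma(x)w)$ if $\varepsilon=1$, and by $(x,w)\mapsto(\eta(x),\gamma(x)\bar w)$ if $\varepsilon=-1$. This gives a diffeomorphism $\sigma(Y)\to\sigma(Y')$ of degree $\varepsilon$.
\end{proof}

\begin{lemma}\label{structure}
Assume that the action of $G_m$ on $X=X_m(Y)$ extends to a smooth action of $G_{mk}$ having the same $1$-jets along $D$ as the linear action. Then $X$ is $G_{mk}$-equivariantly diffeomorphic to $X_{mk}(Y')$ for some cylinder $Y'$, and $\sigma(Y)=k\,\sigma(Y')$.
\end{lemma}

\begin{proof}
By Lemma \ref{conjugation}, we may assume that $G_{mk}$ acts linearly near $D$. Let $U=X\setminus D$, and let $O\subset U$ be a $T$-orbit near $D$. The inclusion $O\to U$ is $G_{mk}$-equivariant and is a homotopy equivalence. If $A\subset G_{mk}$ has prime order, the Borel construction $U\times_AEA$ is thus homotopy equivalent to the manifold $O/A$. A fixed point of $A$ in $U$ would make $BA$ a retract of it. This is impossible, since $BA$ has cohomology in arbitrarily high degrees. So $G_{mk}$ acts freely on $U$.

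Let $Y'=U/G_{mk}$. Near infinity it is identified with $\Delta\times S^1$ by means of $\chi^{mk}$, and $O/G_{mk}\to Y'$ is a homotopy equivalence. Hence $Y'$ is a cylinder. The principal $T$-bundle $U\times_{G_{mk}}T\to Y'$ is trivialized near infinity, and the trivialization extends because $H^2_c(Y';\ZZ^n)=0$. Equivalently, the projection to $T$ defined near $D$ extends to a smooth $G_{mk}$-equivariant map $U\to T$. This map covers a map $f'\colon Y'\to S^1$ and identifies $U$ with the pull-back of $\chi^{mk}$ by $f'$. Therefore $X\simeq X_{mk}(Y')$.

Restricting to $G_m$, we obtain $X_m(Y)\simeq X_m(Y'^{(k)})$. The last assertion follows from Lemma \ref{invariance} and Lemma \ref{cylinders} \ref{cyl1}.
\end{proof}

\begin{proposition}\label{overgroups}
Let $Y$ be a cylinder with $2\sigma(Y)\neq0$, let $X=X_m(Y)$, and let $K\subset\Diff(X)$ be a compact subgroup containing $G_m$. Then there are an integer $k\geq1$, a cylinder $Y'$ and a diffeomorphism $X\to X_{mk}(Y')$ which conjugates $K$ onto $G_{mk}$.
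\end{proposition}

\begin{proof}
Let $Z\subset N$ be the centralizer and the normalizer of $H$ in $K$. By Remark \ref{remX} \ref{remX3}, $N$ preserves each $S_i$. Lemma \ref{jets} gives a homomorphism $\rho\colon Z\to T$ which is the identity on $G_m$. It is injective, since an element of $K$ is determined by a $1$-jet. If it were surjective, Lemma \ref{structure} would apply with $k=|\Theta_n|$ and give $\sigma(Y)=0$. So $\rho(Z)=G_{mk}$ for some $k$. In view of Lemma \ref{structure}, it suffices to prove that $K=Z$.

Let $u\in N$, and let $\theta$ be the automorphism $h\mapsto uhu^{-1}$ of $H$. The torus $H$ acts on $C_j$ through the character $t_j$. Since $u$ preserves $C_j$, we have $t_j\circ\theta=t_j^{\varepsilon_j}$ on $H$, where $\varepsilon_j=\pm1$ is the degree of $u$ on $C_j$. The character $\prod t_j^{\varepsilon_jb_j}$ is then trivial on $H$, so it is a power of $\chi$. Hence all the $\varepsilon_j$ are equal to one sign $\varepsilon$.

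The element $u$ normalizes $Z$, and the coordinates of $\rho(z)$ are the rotations by which $z\in Z$ acts on the $C_j$. It follows that $uzu^{-1}=z^\varepsilon$ for all $z\in Z$, and in particular for $z\in G_m$. Lemma \ref{invariance} gives $\sigma(Y)=\varepsilon\,\sigma(Y)$. So $\varepsilon=1$, and $N=Z$.

The identity component of $Z$ is $H$, so $H$ is a maximal torus of the identity component $K^\circ$. Its Weyl group is trivial because $N=Z$. Therefore $K^\circ=H$. Then $H$ is normal in $K$, and $K=N=Z$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmA}]
By Lemma \ref{cylinders} \ref{cyl3}, there is a cylinder $Y$ such that $\sigma(Y)$ has order $m$ and $Y^{(m)}\simeq\Delta\times S^1$. By Remark \ref{remX} \ref{remX2}, the manifold $X=X_m(Y)\simeq X_1(Y^{(m)})$ is the standard sphere $S^{2n-1}$.

Let $K\subset \Diff(X)$ be a compact subgroup containing $G_m$. As $m\geq3$, Proposition \ref{overgroups} identifies $(X,K)$ with $(X_{mk}(Y'),G_{mk})$. Choose a prime $q$ not dividing $|\Theta_n|$. By Lemma \ref{cylinders} \ref{cyl2}, we have $Y'\simeq Y''^{(q)}$ for some cylinder $Y''$. So the action of $K$ is the restriction of the effective action of $G_{mkq}$ on $X_{mkq}(Y'')$, and $K$ is not maximal.

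The hypothesis on $\Theta_n$ holds for all $n\geq 7$ with $n\equiv3\pmod 4$, which gives the last assertion.
\end{proof}

\section{Aspherical case}\label{aspherical}

In this section $n\geq5$. We first recall what we need from smoothing theory (see \cite[Essays I, IV, V]{KS} and \cite{BurLash}).

\begin{theorem}\label{smoothing}
Let $P$ be a closed smooth $n$-manifold.
\begin{enumerate}
\item The concordance classes of smooth structures on $P$ are in bijection with $[P,\Top/\OO]$, compatibly with pull-back by finite smooth coverings. Concordant structures are diffeomorphic.
\item\label{sm2} The space $\Top/\OO$ is an infinite loop space with finite homotopy groups. The map $\lambda\colon\Top/\OO\to\Top/\PL\simeq K(\FF_2,3)$ has a $6$-connected homotopy fibre.
\item\label{sm3} The kernel of $\pi_0\Diff(P)\to\pi_0\Homeo(P)$ is finite.
\end{enumerate}
\end{theorem}

Concerning \ref{sm3}, the kernel is a quotient of the fundamental group of the space of sections of a bundle over $P$ with fibre $\Top(n)/\OO(n)$. This group is finite because $\pi_i(\Top(n)/\OO(n))\simeq\pi_i(\Top/\OO)$ for $i\leq n+1$.

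We also need topological rigidity. Let $P$ be the total space of a smooth principal circle bundle over a closed non-positively curved $(n-1)$-manifold. Then $\pi_1(P)$ maps onto a torsion-free CAT(0) group, and the preimages of cyclic subgroups are finitely generated abelian. It therefore belongs to the class of groups treated by Bartels and L\"uck \cite[Theorems A and B]{BarLuck}. Their results and the surgery exact sequence give the following.

\begin{theorem}\label{rigidity}
Let $P$ be as above. Every homotopy equivalence from a closed manifold to $P$ is homotopic to a homeomorphism. Every self-homotopy equivalence of $P\times[0,1]$ which restricts to a homeomorphism of the boundary is homotopic, relative to the boundary, to a homeomorphism.
\end{theorem}

\begin{remark}\label{classs}
Let $f\colon N\to P$ be a homotopy equivalence from a closed smooth manifold. Transporting the smooth structure of $N$ by a homeomorphism homotopic to $f$ gives a class $s(f)\in[P,\Top/\OO]$. By the second part of Theorem \ref{rigidity}, two such homeomorphisms give concordant structures, so $s(f)$ depends only on the homotopy class of $f$. If $c\colon P'\to P$ is a finite smooth covering between two such bundles, and $f'$ is the pull-back of $f$, then $s(f')=c^*s(f)$.
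\end{remark}

\begin{lemma}\label{enlarge}
Let a finite group $G$ act smoothly and freely on a closed connected $n$-manifold $M$. Assume that $M/G$ is homeomorphic to the total space $P$ of a smooth principal circle bundle. Then for every sufficiently large prime $q$, there is an element of order $q$ in $\Diff_0(M)$ which commutes with $G$.
\end{lemma}

\begin{proof}
Let $\mu_q\subset S^1$ be the subgroup of order $q$, and let $c\colon P\to P/\mu_q$ be the quotient map. As $\mu_q$ acts trivially on the cohomology of $P$, the transfer shows that $c$ induces isomorphisms in cohomology with coefficients in any finite abelian group of order prime to $q$. For large $q$ this applies to the groups $\pi_i(\Top/\OO)$, $i\leq n$. The Atiyah--Hirzebruch spectral sequence for the $n$-th Postnikov truncation of $\Top/\OO$ then shows that
\[
c^*\colon[P/\mu_q,\Top/\OO]\to[P,\Top/\OO]
\]
is bijective. So $M/G$ is diffeomorphic to $P$ endowed with a smooth structure pulled back from $P/\mu_q$. Thus $M/G$ has a free continuous action of $S^1=\RR/\ZZ$ in which $\mu_q$ acts smoothly.

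Lift this action to a continuous flow $(\varphi_t)_{t\in\RR}$ on $M$. The flow commutes with $G$ and $\varphi_1\in G$. Hence $\varphi_d$ is the identity, where $d=|G|$. If $q\nmid d$, then $\varphi_{d/q}$ covers a diffeomorphism of order $q$, so it is itself a diffeomorphism of order $q$. It is topologically isotopic to the identity. By Theorem \ref{smoothing} \ref{sm3}, it lies in $\Diff_0(M)$ when $q$ is large.
\end{proof}

We now choose the manifold. By Belolipetsky and Lubotzky \cite[Theorem 1.1]{BelLub}, in every dimension at least $3$ there are infinitely many closed hyperbolic manifolds with trivial isometry group. In their construction, the fundamental groups are the preimages, in one cocompact lattice, of finite index subgroups of a non-abelian free quotient. So the volume and the first Betti number can be taken arbitrarily large. By Mostow rigidity, these fundamental groups have no non-trivial outer automorphisms.

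For a circle bundle $p\colon P\to B$, we denote by $p_*\colon H^3(P;\FF_2)\to H^2(B;\FF_2)$ the integration along the fibres.

\begin{lemma}\label{example}
There exist a closed non-positively curved $(n-1)$-manifold $B$, a smooth principal circle bundle $p\colon P\to B$ and a class $\alpha\in[P,\Top/\OO]$ such that:
\begin{enumerate}
\item\label{ex1} $\pi_1(B)$ has trivial centre and $\Out(\pi_1(P))$ is torsion-free;
\item\label{ex2} $p_*\lambda(\alpha)\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\Gamma=\pi_1(B)$, and let $e\in H^2(B;\ZZ)$ be the Euler class. We first arrange \ref{ex2} together with the following property:
\begin{itemize}
\item[$(*)$] $\Gamma$ has trivial centre, $e$ has infinite order, and no non-trivial element of finite order in $\Out(\Gamma)$ sends $e$ to $\pm e$.
\end{itemize}
We use two facts. If the Euler class of a circle bundle is even, then $p_*$ is surjective, by the Gysin sequence. And on a manifold of dimension at most $7$, every class in $H^3(-;\FF_2)$ is of the form $\lambda(\alpha)$, by Theorem \ref{smoothing} \ref{sm2}.

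Assume that $n=5$. Let $B$ be a closed hyperbolic $4$-manifold with trivial isometry group and large volume. By Gauss--Bonnet its Euler characteristic exceeds $2$, so $b_2(B)>0$. Take for $e$ twice a class of infinite order. Then $(*)$ holds. As $H^2(B;\FF_2)\neq0$, the two facts give \ref{ex2}.

Assume that $n\geq6$. Let $Q$ be a closed hyperbolic $(n-3)$-manifold with trivial isometry group and $b_1(Q)\geq4$. Let $F$ be a closed oriented surface of genus $2$, and put $B=Q\times F$. Choose a map $Q\to (S^1)^4$ which is injective on $H^1$. Let $(a_i)$ and $(c_i)$ be bases of $H^1((S^1)^4;\ZZ)$ and $H^1(F;\ZZ)$, and let $\omega$ generate $H^2(F;\ZZ)$. Let $P_1\to(S^1)^4\times F$ be the circle bundle with Euler class
\[
2\Big(\sum_{i=1}^4a_i\times c_i+1\times\omega\Big),
\]
and let $P\to B$ be its pull-back. Since $P_1$ has dimension $7$, there is $\alpha_1\in[P_1,\Top/\OO]$ such that $\lambda(\alpha_1)$ integrates to $1\times\omega$ modulo $2$. The pull-back $\alpha$ of $\alpha_1$ satisfies \ref{ex2}.

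Let us check $(*)$ in this case. The elements of $\Gamma=\pi_1(Q)\times\pi_1(F)$ with non-abelian centralizer are those lying in one of the factors, and the factors are not isomorphic. So every automorphism preserves both factors, and $\Out(\Gamma)=\Out(\pi_1(F))$. If $\psi\in\Out(\Gamma)$ satisfies $\psi^*e=\varepsilon e$, then $\psi^*c_i=\varepsilon c_i$ for all $i$, and $\psi^*\omega=\varepsilon\omega$. As $\omega$ is a product of two classes of degree one, $\varepsilon=1$. So $\psi$ lies in the Torelli group, which is torsion-free \cite[Chapter 6]{FM}. This proves $(*)$.

It remains to deduce \ref{ex1} from $(*)$. The group $\pi=\pi_1(P)$ is the central extension of $\Gamma$ by $\ZZ$ with class $e$, and this $\ZZ$ is its centre. Let $\phi$ be an automorphism of $\pi$ of finite order in $\Out(\pi)$. It acts on the centre by a sign $\varepsilon$, and induces an automorphism of $\Gamma$ sending $e$ to $\varepsilon e$. By $(*)$ the latter is inner, and then $\varepsilon=1$. After composing with an inner automorphism, $\phi(g)=g\,\delta(g)$ for some $\delta\in\operatorname{Hom}(\Gamma,\ZZ)$. Some power $\phi^r$, $r\geq 1$, is inner and trivial on $\Gamma$. It is then the identity, since $\Gamma$ has trivial centre. So $r\delta=0$, and $\delta=0$.
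\end{proof}

The first step in the next proof is a classical argument of Borel and Conner--Raymond \cite{CR}.

\begin{proposition}\label{odd}
Let $P$ and $\alpha$ be as in Lemma \ref{example}, and let $M$ be the topological manifold $P$ with a smooth structure in the class $\alpha$. Then every compact subgroup $G\subset\Diff(M)$ is cyclic of odd order $d$ and acts freely, and $M/G$ is homeomorphic to $P/\mu_d$.
\end{proposition}

\begin{proof}
Assume first that $G$ is finite, of order $d$. Let $\pi=\pi_1(P)$, with centre $Z\simeq\ZZ$ and $\pi/Z=\Gamma$. Let $E$ be the group of all lifts of elements of $G$ to the contractible universal cover $\widetilde M$, so that $E/\pi=G$. Let $C$ be the centralizer of $\pi$ in $E$. Since $\Out(\pi)$ is torsion-free, $E=\pi C$. As $C\cap\pi=Z$, we get $C/Z\simeq G$.

The group $C$ is torsion-free. Indeed, suppose that $u\in C$ has prime order $\ell$. By Smith theory, its fixed set $W\subset\widetilde M$ is a non-empty $\FF_\ell$-acyclic submanifold. It is preserved by $\pi$, so $W/\pi\to M$ induces isomorphisms in homology with all local coefficients over $\FF_\ell$. Taking the orientation coefficients of $M$ gives $\dim W=n$. Then $u=1$, a contradiction.

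A torsion-free group containing $\ZZ$ with finite index is infinite cyclic. So $C\simeq\ZZ$, the group $G$ is cyclic, and $C$ is central in $E$ with quotient $\Gamma$. In particular $E$ is torsion-free, so $G$ acts freely and $\pi_1(M/G)=E$.

Both $E$ and $\pi_1(P/\mu_d)$ are obtained from $\pi$ by adjoining a central $d$-th root of a generator of $Z$. So they are isomorphic by an isomorphism which is the identity on $\pi$. It is induced by a homotopy equivalence $f\colon M/G\to P/\mu_d$, and these manifolds are homeomorphic by Theorem \ref{rigidity}. The lift $M\to P$ of $f$ induces the identity on $\pi$, so it is homotopic to the identity map. By Remark \ref{classs}, $\alpha=c^*s(f)$, where $c\colon P\to P/\mu_d$ is the quotient map. This map has degree $d$ on the fibres. Writing $p'\colon P/\mu_d\to B$ for the projection, we obtain
\[
0\neq p_*\lambda(\alpha)=p_*c^*\lambda(s(f))=d\cdot p'_*\lambda(s(f))\quad\text{in }H^2(B;\FF_2).
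\]
Hence $d$ is odd.

Finally, an infinite compact Lie group contains a circle, and so an element of order $2$. Thus every compact subgroup of $\Diff(M)$ is finite.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thmB}]
Let $M$ be as in Proposition \ref{odd}, and let $G\subset\Diff(M)$ be a compact subgroup. By that proposition, Lemma \ref{enlarge} applies to $G$. It gives an element $u\in\Diff_0(M)$ of prime order $q>|G|$ which commutes with $G$. The finite group $G\times\langle u\rangle$ strictly contains $G$, and it lies in $\Diff_0(M)$ whenever $G$ does. So neither $\Diff(M)$ nor $\Diff_0(M)$ has a maximal compact subgroup. If $G$ is the isometry group of a metric, averaging this metric over $\langle u\rangle$ gives the last assertion.
\end{proof}

\end{document}
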